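\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Small-Support Correlated Equilibria by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babichenko, Barman, and Peretz showed that every game with $n$ players and $m$ actions per player has an $\varepsilon$-correlated equilibrium that is uniform over a multiset of polylogarithmic size. Their proof relies on a theorem about small-support Nash equilibria, which in turn relies on a concentration inequality for products of empirical distributions. We give a short proof in which one application of Jensen's inequality replaces both. It assumes only Nash's theorem and Hoeffding's lemma. The resulting bound, $76\ln m\ln(nm)/\varepsilon^4$, has a smaller constant than the original and no $\ln(1/\varepsilon)$ term.
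\end{abstract}

\section{Introduction}

A correlated equilibrium~\cite{Aumann} is a lottery over strategy profiles whose recommendations the players are willing to follow. Such a lottery is easy to describe and to carry out when it picks uniformly from a short list. A distribution that is uniform over a list of $k$ profiles, repetitions allowed, is called \emph{$k$-uniform}. How long must the list be, if the players tolerate a loss of $\varepsilon$?

Sampling answered questions of this kind for zero-sum games in the work of Alth\"ofer~\cite{A} and of Lipton and Young~\cite{LY}, and for Nash equilibrium in the work of Lipton, Markakis, and Mehta~\cite{LMM}. Correlated equilibrium is harder, because each player has $m^m$ ways of reacting to her recommendation. Nevertheless, Babichenko, Barman, and Peretz~\cite[Theorem 2]{BBP} proved that in an $n$-player $m$-action game a $k$-uniform $\varepsilon$-correlated equilibrium exists as soon as
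\begin{equation}\label{eq:old}
k\geq\left\lfloor\frac{264\ln m\,(\ln m+\ln n-\ln\varepsilon+\ln 16)}{\varepsilon^4}\right\rfloor .
\end{equation}

Their argument, which also appears in~\cite{BBP17} and is the simplest we know of, has three parts. The first is a concentration inequality for the product of the players' empirical distributions (see~\cite{BP} and~\cite[Lemma 1]{BBP17}). The second uses this inequality, a union bound, and a comparison of best replies to obtain an approximate Nash equilibrium in which each player uses few actions~\cite{BP}. The third samples from that equilibrium. The difficulty lies in the first part: the product of $n$ empirical distributions is an average over exponentially many dependent profiles, and the estimate must not deteriorate with $n$.

This paper removes the first two parts. Sample a few profiles from a Nash equilibrium, and then forget the order in which each player took her actions. The product of the empirical marginals is exactly the \emph{conditional expectation} of the ordinary empirical distribution given what is remembered. The largest regret is a convex function, so taking this conditional expectation cannot increase it on average. Hence the only averages that we ever estimate are averages of independent random variables. The bounds improve as a by-product (see Table~\ref{table:results}).

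\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|}
\hline
$\varepsilon$-Equilibrium & Earlier Bound & This Paper\\
\hline
Nash (per player) & $\frac{8\ln(8nm/\varepsilon)}{\varepsilon^2}$ \cite{BP} & $\frac{2\ln(nm)}{\varepsilon^2}$ (Remark~\ref{rem:nash})\\
\hline
Correlated & $\frac{264\ln m\,\ln(16nm/\varepsilon)}{\varepsilon^4}$ \cite{BBP} & $\frac{76\ln m\,\ln(nm)}{\varepsilon^4}$ (Theorem~\ref{theo:ce})\\
\hline
\end{tabular}
\caption{Multiset sizes that suffice in every $n$-player $m$-action game.}
\label{table:results}
\end{table}

The two rounds of sampling, and the count of switching rules in the second round, come from~\cite{BBP}. Conditioning to reduce a convex loss is the Rao--Blackwell argument~\cite{Blackwell}. Hoeffding~\cite[Section 5]{H} combined rearrangements of a sample with convexity to study $U$-statistics, and the variance advantage of the product of empirical marginals is studied in~\cite{KCJ}. The concentration proof in~\cite{BP} also rearranges the samples, by cyclic shifts. Our contribution is to apply the Rao--Blackwell argument to the largest regret itself, over all players and actions at once, so that no concentration inequality for products is needed.

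\section{Preliminaries}

The players are indexed by $[n]=\{1,\dots,n\}$, and each chooses an action from $[m]$. Write $A=[m]^n$ for the set of profiles and $u_i:A\to[0,1]$ for the payoff of player $i$. For a function $g$ and a distribution $x$ on its domain, $g(x)$ stands for $\E_{a\sim x}[g(a)]$. The \emph{empirical distribution} of a list of $k$ points gives mass $1/k$ to each entry, so it is $k$-uniform. Throughout, $k$ and $b$ are positive integers.

For an action $j\in[m]$ and a \emph{switching rule} $f:[m]\to[m]$, the regrets of player $i$ at a profile $a$ are
\[
R^i_j(a)=u_i(j,a_{-i})-u_i(a),\qquad R^i_f(a)=u_i(f(a_i),a_{-i})-u_i(a).
\]
Both lie in $[-1,1]$.

\begin{definition}
For a distribution $x$ on $A$, put
\[
C(x)=\max_{i,j}R^i_j(x),\qquad S(x)=\max_{i,f}R^i_f(x).
\]
We call $x$ an \emph{$\varepsilon$-coarse correlated equilibrium} if $C(x)\le\varepsilon$, and an \emph{$\varepsilon$-correlated equilibrium} ($\varepsilon$-CE) if $S(x)\le\varepsilon$. A product distribution with $C(x)\le\varepsilon$ is an \emph{$\varepsilon$-Nash equilibrium}.
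\end{definition}

The function $C$ is convex, being a maximum of linear functions. Also,
\begin{equation}\label{eq:product}
S(x)\le C(x)\qquad\text{for every product distribution } x=x_1\times\dots\times x_n,
\end{equation}
because independence gives $R^i_f(x)=\sum_j x_i(j)\,R^i_{f(j)}(x)$.

We take two classical facts for granted.
\begin{itemize}
\item \emph{Nash's theorem}~\cite{Nash}: some product distribution $\sigma$ on $A$ has $C(\sigma)\le0$.
\item \emph{Hoeffding's lemma}~\cite{H}: if a random variable $Z$ takes values in $[-1,1]$, then $\E[e^{\theta Z}]\le e^{\theta\E[Z]+\theta^2/2}$ for all real $\theta$.
\end{itemize}

\section{Coarse Correlated Equilibrium}

We begin with the coarse case, which needs only the textbook maximal inequality (see, e.g.,~\cite[Section 2.5]{BLM}). We include its proof.

\begin{lemma}\label{lem:sample}
Let $x$ be a distribution on a finite set, and let $G$ be a nonempty family of at most $N$ functions from that set to $[-1,1]$. If $s$ is the empirical distribution of $k$ independent draws from $x$, then
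\[
\E\Big[\max_{g\in G}g(s)\Big]\le\max_{g\in G}g(x)+\sqrt{\frac{2\ln N}{k}}.
\]
\end{lemma}

\begin{proof}
Let $c=\max_g g(x)$ and $\lambda>0$. By Jensen's inequality, and then Hoeffding's lemma with $\theta=\lambda/k$ for each of the $k$ draws,
\[
e^{\lambda\E[\max_g g(s)]}\le\sum_{g\in G}\E\big[e^{\lambda g(s)}\big]\le Ne^{\lambda c+\lambda^2/(2k)}.
\]
Thus $\E[\max_g g(s)]\le c+\frac{\ln N}{\lambda}+\frac{\lambda}{2k}$. Take the infimum over $\lambda$.
\end{proof}

Apply the lemma to the $nm$ functions $R^i_j$. If $z$ is the empirical distribution of $b$ independent draws from a Nash equilibrium, we get
\begin{equation}\label{eq:cce}
\E[C(z)]\le\sqrt{\frac{2\ln(nm)}{b}}.
\end{equation}
This is an expectation form of the bound for coarse correlated equilibrium in~\cite[Theorem 1]{BBP}.

\section{Correlated Equilibrium}

The distribution $z$ need not be an approximate correlated equilibrium, since a player's recommendation may reveal which sample was drawn. The product of its marginals reveals nothing, and we show that passing to this product costs nothing on average.

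\subsection{Existence}

\begin{theorem}\label{theo:ce}
Let $\varepsilon>0$. In any $n$-player $m$-action game, a $k$-uniform $\varepsilon$-correlated equilibrium exists whenever
\[
k\ge\frac{76\ln m\,\ln(nm)}{\varepsilon^4}.
\]
\end{theorem}

\begin{proof}
If $m=1$ or $\varepsilon\ge1$, every distribution is an $\varepsilon$-CE, so assume $m\ge2$ and $\varepsilon<1$. Fix a Nash equilibrium $\sigma$, let $b=\lceil 8\ln(nm)/\varepsilon^2\rceil$, and define three random distributions:
\begin{itemize}
\item $z$ is the empirical distribution of $b$ independent draws $a(1),\dots,a(b)$ from $\sigma$;
\item $y=y_1\times\dots\times y_n$ is the product of the marginals of $z$;
\item $s$ is the empirical distribution of $k$ independent draws from $y$.
\end{itemize}

Since $\sigma$ is a product, the $n$ lists $(a_i(1),\dots,a_i(b))$ are independent, and each has i.i.d.\ entries. The marginal $y_i$ records the $i$th list up to order. Conditionally on $y$, the lists are therefore still independent, and each is in uniformly random order. So every $a(t)$ has conditional law $y$, which gives
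\[
\E[z\mid y]=y .
\]
By Jensen's inequality, $C(y)\le\E[C(z)\mid y]$. Together with (\ref{eq:product}) and (\ref{eq:cce}), this yields
\begin{equation}\label{eq:key}
\E[S(y)]\le\E[C(y)]\le\E[C(z)]\le\sqrt{\frac{2\ln(nm)}{b}}\le\frac{\varepsilon}{2}.
\end{equation}

On $\supp(y)$, the function $R^i_f$ depends on $f$ only through its values at the at most $b$ actions in $\supp(y_i)$. Hence there are at most $nm^b$ distinct functions $R^i_f$ on $\supp(y)$, and Lemma~\ref{lem:sample} gives
\[
\E[S(s)\mid y]\le S(y)+\sqrt{\frac{2\ln(nm^b)}{k}}.
\]
The square root is at most $\varepsilon/2$. Indeed, by the choice of $b$ and because $\ln m/\varepsilon^2>2/3$,
\[
\ln(nm^b)\le\ln(nm)\Big(1+\frac{8\ln m}{\varepsilon^2}\Big)\le\frac{9.5\ln m\,\ln(nm)}{\varepsilon^2}\le\frac{k\varepsilon^2}{8}.
\]
Therefore $\E[S(s)]\le\varepsilon$, and some realization of $s$ is a $k$-uniform $\varepsilon$-CE.
\end{proof}

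\begin{remark}
Theorem~\ref{theo:ce} covers every $k$ allowed by (\ref{eq:old}). In the nontrivial case $m\ge2$, $\varepsilon<1$, put $T=\ln m\ln(nm)/\varepsilon^4\ge(\ln2)^2$. The right side of (\ref{eq:old}) is then at least $264T-1>76T$.
\end{remark}

\begin{remark}\label{rem:nash}
The inequality $\E[C(y)]\le\sqrt{2\ln(nm)/b}$ in (\ref{eq:key}) holds for every $b$. So for $b\ge2\ln(nm)/\varepsilon^2$ there is an $\varepsilon$-Nash equilibrium in which all strategies are $b$-uniform. This recovers the theorem of~\cite{BP} without its $\ln(1/\varepsilon)$ term.
\end{remark}

\subsection{Computation}

Like the proof in~\cite{BBP}, ours begins with a Nash equilibrium and so gives no polynomial-time algorithm. The rest of the construction never consults the payoffs.

\begin{proposition}
Let $m\ge2$, $0<\varepsilon<1$, and $k\ge1216\ln m\ln(nm)/\varepsilon^4$. Given only $\lceil32\ln(nm)/\varepsilon^2\rceil$ independent draws from a Nash equilibrium, one can sample a $k$-uniform distribution that is an $\varepsilon$-CE with probability at least $1/2$.
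\end{proposition}

\begin{proof}
Construct $s$ as above with $\varepsilon/2$ in place of $\varepsilon$: in each of the $k$ profiles, every player independently repeats one of her observed actions, chosen uniformly from her list. Then $\E[S(s)]\le\varepsilon/2$. The identity is a switching rule, so $S(s)\ge0$ and Markov's inequality applies.
\end{proof}

\section{Discussion}

For two players, Theorem~\ref{theo:ce} is optimal up to a constant factor. Soleymani, Jaillet, Farina, and Rafiey~\cite{SJFR} show that support size $\Omega(\log^2m/\varepsilon^4)$ can be necessary, for every sufficiently small fixed $\varepsilon$ and all large $m$.

Some dependence on the number of players is needed as well. Balko and \v{C}\'{\i}\v{z}ek (see~\cite[Section 3.7]{Bolzano}) found $2$-action games in which $k$-uniform $\varepsilon$-coarse correlated equilibria, and hence $k$-uniform $\varepsilon$-CE, require $k=\Omega\big(\log n/(\varepsilon^2\log(1/\varepsilon))\big)$. These two lower bounds do not account for the product $\log m\log n$ in Theorem~\ref{theo:ce}, and we do not know whether it is necessary.

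\medskip
\noindent\textbf{Open Question:} For fixed $\varepsilon$, does every $n$-player $m$-action game have a $k$-uniform $\varepsilon$-CE with $k=O(\log^2m+\log n)$?

\end{document}
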